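# Uniserial strands and the growth of indecomposable modules over arbitrary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be any algebra over an algebraically closed field. We count the indecomposable $A$-modules of length $d$ whose composition factors lie among $n$ given finite dimensional simple modules. Either this number is infinite for infinitely many $d$, or it is eventually a quasi-polynomial in $d$ of degree less than $2n$. In the second case, all indecomposables arise from finitely many by stretching uniserial strands. The number of uniserial modules of length $d$, if always finite, is eventually linear in $d$. Over a finite field, the number of indecomposables is eventually a quasi-polynomial or grows at least exponentially.

## 1. Introduction and setting

Our aim is to find what replaces the second Brauer–Thrall theorem when an algebra is no longer assumed to be finite dimensional. By that theorem, due to Bautista [1] and Bongartz [4], a finite dimensional algebra over an algebraically closed field $K$ with finitely many indecomposable modules of each length has only finitely many altogether. The power series ring $K[[t]]$ shows that this fails in general, even with a single simple module. In this example the failure is caused by uniserial modules of unbounded length. We will see that, when there are finitely many simples, long uniserial modules are always the only cause, and that they enter in so regular a fashion that the indecomposables can be counted.

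Uniserial modules were linked to the Brauer–Thrall conjectures by Auslander. Huisgen-Zimmermann [11] studied the algebras with only finitely many of them, and proposed them as building blocks for other classifiable families. She showed that finiteness forces composition series to repeat long segments. Her conjecture that such series determine the uniserial modules was proved by Bongartz [5]. Length categories with finitely many indecomposables of each dimension vector have been considered in the language of coalgebras by Iovanov [12]. Pointed Hopf algebras with this property are studied in [13]. We know of no earlier general result on the number or the shape of the indecomposables in these categories.

Let $A$ be an associative $K$-algebra and $S_1,\dots,S_n$ pairwise non-isomorphic finite dimensional simple $A$-modules. Let $\mathcal C$ be the category of modules of finite length with composition factors among the $S_i$. Write $a(d)$ and $u(d)$ for the numbers of isomorphism classes of indecomposable, respectively uniserial, objects of length $d$ in $\mathcal C$. We call $\mathcal C$ *discrete* if all $a(d)$ are finite. Our main result, Theorem 5.1, says:

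*If $\mathcal C$ is discrete, then $a(d)$ agrees for large $d$ with a quasi-polynomial of degree less than $2n$. Moreover, $\mathcal C$ is discrete if and only if its indecomposables have filtrations with a bounded number of uniserial factors.*

Here a quasi-polynomial is a polynomial with periodic coefficients. No chain condition or finite presentation is assumed for $A$. The proof parametrizes all indecomposables by the lattice points of finitely many orthants. The bound on the degree can be lowered by at most two (Example 5.3). For finite dimensional $A$ the theorem reduces to the Brauer–Thrall theorems, which we use and do not reprove.

In Section 2 we assume only that all $u(d)$ are finite, as happens for many wild algebras. We deduce that $u(d)$ is eventually linear. In Section 3 we show that a discrete category is governed by an algebra which is hereditary and serial modulo a finite dimensional ideal. Section 4 introduces the stretching operation, and Section 5 contains the main theorem. In Section 6 we rule out intermediate growth over finite fields. The pullback diagrams of Section 4 are a classical device; see Green–Reiner [10] and Levy [14].

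### Setting and prerequisites

Except in Section 6, the base field is an algebraically closed field $K$. If some $\operatorname{Ext}^1_A(S_i,S_j)$ has dimension at least $2$, then $u(2)$ is infinite. Otherwise the Ext-quiver $\Gamma$ of $\mathcal C$ has no double arrows. By [9], $\mathcal C$ is then equivalent to the category of finite dimensional modules over
$$\Lambda=K\langle\!\langle\Gamma\rangle\!\rangle/\mathfrak a ,$$
where $\mathfrak a$ is a closed ideal of the completed path algebra, contained in the square of the arrow ideal. We write $J$ for the radical of $\Lambda$ and $e_1,\dots,e_n$ for the vertices. The product $qp$ of two paths means "$q$ after $p$". The length and the dimension vector of a module $X$ are denoted by $|X|$ and $[X]$.

We use the following facts about a basic finite dimensional $K$-algebra $B$. For the first three, see the survey [6] and its sources, in particular [1]–[4].

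**(P1)** If $B$ is representation-infinite, then for infinitely many $d$ it has infinitely many indecomposables of length $d$.

**(P2)** (Bongartz) If $B$ is representation-finite, then every indecomposable $B$-module has length at most $2\dim B+1000$.

**(P3)** (Jans, Kupisch) If $B$ is representation-finite and $e,f$ are vertices, then $eBe$ is a truncated polynomial ring in one variable, and $fBe$ is cyclic over $eBe$ or over $fBf$.

**(P4)** (Birkhoff; see [16]) There is a finite dimensional $K[t]/(t^6)$-module $W$ for which the pairs $(W,U)$, with $U$ a submodule of $W$, fall into infinitely many isomorphism classes.

**(P5)** (Bongartz [7]) If $B$ is representation-infinite, there is a $B$-$K[T]$-bimodule $M$, free of finite rank over $K[T]$, such that the modules $M/M(T-\lambda)$, $\lambda\in K$, are indecomposable and pairwise non-isomorphic.

By (P1), the category of finite dimensional $\Lambda$-modules is discrete precisely when all $\Lambda/J^N$ are representation-finite.

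## 2. The number of uniserial modules

**Theorem 2.1.** *If $u(d)$ is finite for all $d$, then there are integers $\lambda,\mu$ with $u(d)=\lambda d+\mu$ for all large $d$.*

Throughout this section all $u(d)$ are finite. A uniserial module of length $d$ determines the path of length $d-1$ through its consecutive composition factors. As in [11], we call this path its *mast*. Subpaths of masts are masts. In this section only, we spell a path as a word in its arrows, *in the order in which they are traversed*.

The first lemma is essentially Bongartz's result [5]. We include the short argument.

**Lemma 2.2.** *Let $V$ be uniserial, $S$ simple, and $\mathfrak r=\operatorname{rad}\operatorname{End}(V)$. Let $E_0$ be the kernel of the restriction map from $E=\operatorname{Ext}^1(V,S)$ to $\operatorname{Ext}^1(\operatorname{soc}V,S)$. If $\xi\in E\setminus E_0$, then $E_0=\xi\mathfrak r$. Moreover, each mast $p$ belongs to a single uniserial module $U_p$, up to isomorphism.*

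*Proof.* An extension class has uniserial middle term exactly when it lies outside $E_0$, and $E_0$ has codimension one in $E$. So the isomorphism classes of these middle terms correspond to the orbits of $1+\mathfrak r$ on $\xi+E_0$. The orbit of $\xi'$ is the affine subspace $\xi'+\xi'\mathfrak r$. There are finitely many orbits and $K$ is infinite, so there is only one. This gives the first claim, and the second follows by induction on the length. ∎

Next comes a form of the repetition phenomenon of [11, Theorem 5.4].

**Lemma 2.3.** *Suppose that $v\alpha$ and $vw\alpha$ are masts, where $\alpha$ is an arrow and $w$ is a nonempty word not beginning with $\alpha$. Then the word $vw$ has a period $\pi$ with $1\le\pi\le|w|$.*

*Proof.* Put $V=U_{vw}$ and $V'=J^{|v|}V$, so that $V/JV'\cong U_v$. Let $S$ be the simple module at the end of $\alpha$. Let $\xi\in\operatorname{Ext}^1(V,S)$ be a class with middle term $U_{vw\alpha}$. Let $\eta$ be the pullback along $V\to U_v$ of a class with middle term $U_{v\alpha}$. Since $\operatorname{soc}V\subseteq JV'$, Lemma 2.2 gives $\eta=\xi\varphi$ for a non-injective endomorphism $\varphi$ of $V$.

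The restriction of $\eta$ to $V'$ is nonzero. Otherwise $V'\to V'/JV'$ would lift to a surjection $V'\to U_\alpha$, and $w$ would begin with $\alpha$. Hence $\varphi(V')\neq0$, so that $\ker\varphi=J^mV$ with $|v|<m\le|vw|$. Put $\pi=|vw|+1-m$. Then $V/J^mV\cong J^\pi V$, and $\pi$ is a period as required. ∎

The rest is combinatorics on words; for the theorems of Fine–Wilf and Morse–Hedlund see [15]. For a primitive word $x$, let $x^\infty$ be the two-sided infinite word $\cdots xxx\cdots$.

**Lemma 2.4.** *Given a primitive word $x$, there are only finitely many masts $\gamma y\beta$, with $\gamma,\beta$ arrows, such that $y$ is a factor of $x^\infty$ while $\gamma y$ and $y\beta$ are not.*

*Proof.* Suppose there are infinitely many. By the pigeonhole principle, two of them have the form $\gamma y\beta$ and $\gamma yw\beta$, with $|y|\ge|x|$ and $w$ nonempty. The word $w$ does not begin with $\beta$. So $\gamma yw$ has a period $\pi\le|w|$ by Lemma 2.3.

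Now $yw$ has the periods $\pi$ and $|x|$, and has length at least $\pi+|x|$. By the Fine–Wilf theorem and the primitivity of $x$, the number $|x|$ divides $\pi$. Thus $\gamma$ equals the $|x|$-th letter of $y$. This makes $\gamma y$ a factor of $x^\infty$, a contradiction. ∎

Let $\Omega$ be the compact, shift-invariant set of two-sided infinite words all of whose finite factors are masts.

**Lemma 2.5.** *Every nonempty closed shift-invariant subset of $\Omega$ contains a periodic word, and $\Omega$ contains only finitely many periodic words.*

*Proof.* For the first claim, consider a minimal such subset $\Omega_0$. There is a number $g$ such that each letter occurring in $\Omega_0$ occurs in each of its factors of length $g$.

Suppose $\Omega_0$ contains no periodic word. By Morse–Hedlund, it has arbitrarily long factors $v$ with two different continuations $v\alpha$ and $v\beta$. Prolong $v\beta$ to a factor $vw\alpha$ with $|w|\le g$. By Lemma 2.3, $v$ has a period at most $g$. Compactness now yields a periodic word in $\Omega_0$, a contradiction.

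Next suppose that $\Omega$ contains periodic words $\omega_1,\omega_2,\dots$ in different shift orbits. We may assume that they converge. The orbit closure of the limit contains some $x^\infty$. Hence the $\omega_k$ contain arbitrarily long factors of $x^\infty$. In a periodic word which is not a shift of $x^\infty$, such a factor can be prolonged only finitely far in either direction while remaining a factor of $x^\infty$. This contradicts Lemma 2.4. ∎

*Proof of Theorem 2.1.* By Lemma 2.2, we have to count masts. If $\Omega$ is empty, there are finitely many. Otherwise let $x_1^\infty,\dots,x_r^\infty$ represent the periodic orbits in $\Omega$, with the $x_i$ primitive. Call a word *regular* if it is a factor of some $x_i^\infty$.

Choose $m\ge 2\max|x_i|$ larger than the lengths of all masts occurring in Lemma 2.4 for $x_1,\dots,x_r$. By Fine–Wilf, a regular word of length $m$ determines $i$ and its own position in $x_i^\infty$ modulo $|x_i|$. So the number of regular masts of a given length is eventually constant. By Lemma 2.5 and compactness, there is an $N$ such that each mast of length $N$ has a regular factor of length $m$.

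Write a non-regular mast as $p=ywy'$, where $y$ is the longest regular prefix of $p$, and $y'$ is the longest regular suffix of the remainder. Then $|w|<N$. Indeed, by the choice of $m$, a regular factor of $w$ of length $m$ would extend to a regular prefix or suffix of $p$, contradicting the maximality of $y$ or $y'$.

Define the *type* of $p$ to consist of $w$, the last $\min(m,|y|)$ letters of $y$, and the first $\min(m,|y'|)$ letters of $y'$. There are finitely many types. The words of a given type are parametrized by $\mathbb N^k$ for some $k\le2$, the coordinates being those of the numbers $|y|-m$ and $|y'|-m$ which are nonnegative. The masts among them form a subset of $\mathbb N^k$ which is closed under lowering coordinates.

Such a subset is either $\mathbb N^2$ or a finite union of points and rays parallel to the axes. In either case, the number of its elements with coordinate sum $s$ is eventually linear in $s$. ∎

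**Example 2.6.** Let $\Gamma$ be the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ with additional loops $x$ at $1$ and $y$ at $3$, and let $\mathfrak a=0$. This algebra is wild. Nevertheless, every path is the mast of exactly one uniserial module, because the automorphisms of $K[t]/(t^k)$ are transitive on its generators and on the generators of its dual. Counting paths gives $u(d)=d+2$ for $d\ge3$.

## 3. A strong necessary condition for discreteness

By a *cycle* we mean an oriented cycle of $\Gamma$ without repeated vertices, regarded as a subquiver.

**Theorem 3.1.** *Suppose $\mathcal C$ is discrete. Then there are an integer $c\ge2$ and a possibly empty set $\mathcal Z$ of pairwise disjoint cycles with the following properties.*

(a) *Every path of length $c$ which does not run along a cycle in $\mathcal Z$ is zero in $\Lambda$.*

(b) *The projection of $K\langle\!\langle\Gamma\rangle\!\rangle$ onto $H=\prod_{Z\in\mathcal Z}K\langle\!\langle Z\rangle\!\rangle$, which kills all other vertices and arrows, factors through $\Lambda$.*

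Call two distinct vertices $e,f$ of a basic algebra $B$ *linked* if the quiver of $(e+f)B(e+f)$ is an oriented cycle of length two.

**Lemma 3.2.** *If $B$ is representation-finite and $e\ne f$ are vertices with $\dim fBe\ge18$, then $e$ and $f$ are linked.*

*Proof.* We may replace $B$ by $(e+f)B(e+f)$. There is exactly one arrow $\alpha:e\to f$. By (P3), the rings $eBe$ and $fBf$ are generated by nilpotent elements $s$ and $t$.

Put $m=\dim fBe$ and $R=K[s]/(s^m)$. Whenever $fBe=\alpha K[s]$, the left action of $fBf$ on $fBe\cong R$ is given by an algebra homomorphism $\theta:fBf\to R$. Let $v$ be the $s$-adic order of $\theta(t)$, with $v=\infty$ if $\theta(t)=0$.

*Suppose there is no arrow $f\to e$.* By (P3) we may assume $fBe=\alpha K[s]$, passing to the opposite algebra if necessary. An $R$-module $X$ together with a $K[t]$-submodule $U$ then defines a $B$-module $X\to X/U$. Non-isomorphic pairs $(X,U)$ give non-isomorphic modules.

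If $v\ge4$, take $X=K[s]/(s^4)$ and let $U$ be any plane in $X$. The planes form a variety of dimension $4$, while $\operatorname{Aut}X/K^*$ has dimension $3$. So $B$ is representation-infinite.

If $v\le3$, the quotient $R'=K[s]/(s^{6v})$ of $R$ is free over $T=K[t]/(t^6)$, with basis $1,s,\dots,s^{v-1}$. For the pairs in (P4), consider $(R'\otimes_TW,\,1\otimes U)$. Its restriction to $T$ is $(W,U)\oplus(W,0)^{v-1}$. By Krull–Schmidt we obtain infinitely many $B$-modules of one dimension, again a contradiction.

*Hence there is an arrow $\beta:f\to e$.* There cannot be loops at both vertices, since $B/\operatorname{rad}^2B$ would then have separated quiver $\widetilde A_3$. Suppose there is exactly one loop. Up to duality it is the loop $s$ at $e$. Then $fBe=\alpha K[s]$ and $\operatorname{rad}(fBf)=\alpha K[s]\beta$.

Let $k\ge2$ be the order of $\beta\alpha$ in $R$. The argument with planes, applied to $B/B\beta B$, shows that $k\le3$. Since $\theta(\alpha s^j\beta)=s^j\beta\alpha$, we have $\theta(\operatorname{rad}fBf)=s^kR$. Thus $v=k$, and $K[\theta(t)]$ contains an element of order $k+1$. But the order of each nonzero element of $K[\theta(t)]$ is a multiple of $v$. This contradiction shows that there are no loops. ∎

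*Proof of Theorem 3.1.* Start with $c=36n$. Choose $N$ such that every path of length $c$ which is nonzero in $\Lambda$ remains nonzero in the representation-finite algebra $B=\Lambda/J^N$. Write $B_i=e_iBe_i$, and let $\mathfrak m_i$ be its radical.

For linked vertices $i,j$, let $g_{ji}\in e_jBe_i$ and $g_{ij}\in e_iBe_j$ represent the two arrows of $(e_i+e_j)B(e_i+e_j)$. Then
$$e_jBe_i=g_{ji}B_i,\qquad \mathfrak m_i=g_{ij}g_{ji}B_i,\qquad \mathfrak m_jg_{ji}=g_{ji}\mathfrak m_i ,$$
and both $\dim B_j$ and $\dim e_jBe_i$ are at least $\dim B_i-1$.

Let $C(i)$ consist of $i$ and the vertices linked to $i$. If $j\neq j'$ are linked to $i$, then $g_{ij'}(e_{j'}Be_j)g_{ji}\supseteq\mathfrak m_i^2$. By Lemma 3.2, the vertices in $C(i)$ are therefore pairwise linked as soon as $\dim B_i\ge20$. Call $i$ *deep* if $\dim B_i\ge37$. For deep $i$ and $j\in C(i)$, it follows that $C(j)=C(i)$. So the sets $C(i)$ with $i$ deep are equal or disjoint.

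Fix such a set $C$. We claim that each $j\in C$ is the source of at most one arrow of $\Gamma$ ending in $C$. This is clear if $|C|=1$. Otherwise there is no loop at $j$, since $\mathfrak m_j\subseteq\operatorname{rad}^2B$. Suppose there are arrows from $j$ to distinct vertices $k,k'\in C$. Then $g_{kj}$ and $g_{k'j}$ lie outside $\operatorname{rad}^2B$, whence
$$g_{kk'}g_{k'j}\in g_{kj}\mathfrak m_j\qquad\text{and}\qquad g_{k'k}g_{kj}\in g_{k'j}\mathfrak m_j .$$
Consequently
$$g_{kj}\mathfrak m_j=\mathfrak m_kg_{kj}=B_k\,g_{kk'}g_{k'k}g_{kj}\subseteq g_{kj}\mathfrak m_j^2 .$$
This forces $\dim e_kBe_j=1$, a contradiction, and the claim is proved. The dual claim holds too. So each component of the full subquiver on $C$ is a cycle or a linearly oriented line. Let $\mathcal Z$ be the set of all cycles arising in this way.

Now let $p$ be a nonzero path of length $c$. It visits some vertex $i$ at least $37$ times, so $i$ is deep. Any other vertex $j$ on $p$ is preceded or followed by at least $19$ of these visits. Hence $e_jBe_i$ or $e_iBe_j$ has dimension at least $19$, and $j\in C(i)$. Thus $p$ lies in the full subquiver on $C(i)$. As it repeats a vertex, it runs along a cycle in $\mathcal Z$. This proves (a).

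To achieve (b), suppose that $\mathfrak a$ has nonzero image in $K\langle\!\langle Z\rangle\!\rangle$ for some $Z\in\mathcal Z$. A nonzero ideal of this algebra contains all paths of some length $m$. So each path $q$ of length $m$ along $Z$ equals, in $\Lambda$, a series of paths not running along $Z$. By (a), such a series is annihilated by every path of length $c$ along $Z$. Therefore all paths of length $m+c$ along $Z$ vanish in $\Lambda$. We may then delete $Z$ from $\mathcal Z$ and replace $c$ by $m+c$ without losing (a). After finitely many such steps, (b) holds. ∎

**Corollary 3.3.** *Let $\pi:\Lambda\to H$ be the surjection of Theorem 3.1, and put $I=\ker\pi$ and $L=J^c$. Then $I\cap L=0$. In particular, $I$ is finite dimensional, $\Lambda$ is noetherian, and*
$$\Lambda\;\cong\;H\times_{H/\pi(L)}\Lambda/L. \tag{1}$$

*Proof.* By (a), each element of $L$ is represented by a series of paths along the cycles in $\mathcal Z$. The map $\pi$ sends it to the same series in $H$, so $\pi$ is injective on $L$. The other assertions follow, since $H$ is noetherian. ∎

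## 4. Strands and their stretching

We keep the notation of Corollary 3.3. For $Z\in\mathcal Z$, let $\ell_Z$ be its length, and let $\delta_Z\in\mathbb N^n$ be the indicator vector of its vertex set. The ring $H$ is hereditary, and its finite dimensional modules are direct sums of uniserial modules, each supported on one cycle.

**Definitions 4.1.** Let $X$ be a finite dimensional $\Lambda$-module.

(1) The *strands* of $X$ are the uniserial summands of the $H$-module $X/IX$, counted with multiplicity.

(2) Let $f:P_1\to P_0$ be a presentation of $X$, written as a matrix between finite direct sums of modules $\Lambda e_i$. We call $f$ *diagonal* if the matrix $\pi(f)$ is a direct sum of *elementary* maps. These are the maps $He_j\to0$ and the maps $He_j\to He_i$ given by right multiplication with a path.

Every $X$ has a diagonal presentation. Indeed, any presentation of $X/IX$ over $H$ is isomorphic to a direct sum of elementary maps, and automorphisms of $P/IP$ lift to automorphisms of $P$ for projective $P$. The paths of positive length in $\pi(f)$ correspond to the strands of $X$ and have the same lengths.

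Fix $Z\in\mathcal Z$ and an integer $a\ge0$. Let $\mathcal M$ be the class of modules having no strand on $Z$ whose length lies strictly between $a$ and $a+c$. Define $\mathcal M^+$ in the same way, with $a+c+\ell_Z$ in place of $a+c$. Call a strand or path on $Z$ *long* if its length exceeds $a$.

Let $f$ be a diagonal presentation of $X\in\mathcal M$. The long paths in $\pi(f)$ belong to $\pi(L)$. By (1), there is therefore a unique matrix $f^+$ such that $f^+\equiv f$ modulo $L$ and $\pi(f^+)$ arises from $\pi(f)$ by prolonging every long path by one full turn around $Z$. Put $X^+=\operatorname{coker}f^+$.

**Proposition 4.2.** *The assignment $X\mapsto X^+$ is a well-defined bijection from the isomorphism classes in $\mathcal M$ to those in $\mathcal M^+$. It preserves and reflects indecomposability. If $X$ has $r$ long strands, then*
$$X^+/LX^+\cong X/LX\qquad\text{and}\qquad [X^+]=[X]+r\,\delta_Z .$$

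*Proof.* Let $f$ and $g$ be diagonal presentations of $X,Y\in\mathcal M$. A morphism $f\to g$ is a pair of maps forming a commutative square. The key point is the following.

$(*)$ *The morphisms $f\to g$ and the morphisms $f^+\to g^+$ have the same set of reductions modulo $L$.*

By (1), a morphism over $\Lambda$ is the same as a morphism over $\Lambda/L$ together with a morphism over $H$, the two agreeing over $H/\pi(L)$. Over $\Lambda/L$ nothing changes when we pass to $f^+$ and $g^+$. So it suffices to compare the reductions modulo $\pi(L)$ of the morphisms over $H$. This can be done separately for each pair consisting of an elementary summand of $\pi(f)$ and one of $\pi(g)$. Only pairs on $Z$ which include a long path are affected.

If one member of the pair is $He_j\to0$, the morphisms do not change at all, because multiplication by a path is injective. Otherwise the members are paths $p$ and $q$, and the morphisms are the solutions $(u,v)$ of
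$$pu=vq$$
in the appropriate spaces $e_jHe_i$. There are three cases.

- If $p$ and $q$ are both long, they are multiplied by the same central non-zero-divisor of $K\langle\!\langle Z\rangle\!\rangle$, namely the sum of all paths of length $\ell_Z$. The solutions do not change.
- If only $q$ is long, then $q$ exceeds $p$ in length by at least $c$. For every $v$ there is a unique solution $u$, and $u\in\pi(L)$. So the reductions are all pairs $(0,\bar v)$, both before and after prolonging $q$.
- If only $p$ is long, the reductions are, symmetrically, all pairs $(\bar u,0)$.

This proves $(*)$.

Clearly $X/LX\cong X^+/LX^+$. Every homomorphism $X\to Y$ is induced by a morphism $f\to g$, and its surjectivity can be tested modulo $L$. By $(*)$, there is thus an epimorphism $X\to Y$ if and only if there is an epimorphism $X^+\to Y^+$. The same holds with $X$ and $Y$ interchanged. Hence $X\cong Y$ if and only if $X^+\cong Y^+$, and our map is well defined and injective.

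It is surjective, since each diagonal presentation of a module in $\mathcal M^+$ has the form $f^+$. It respects direct sums, and both classes are closed under direct summands. So it preserves and reflects indecomposability.

It remains to compare $[LX]$ with $[LX^+]$. Put $Q_i=P_i/IP_i$, and let $W$ be the image of $f^{-1}(LP_0)$ in $Q_1$. This submodule depends only on $f$ modulo $L$. The isomorphism $LP_0\cong LQ_0$ carries $LP_0\cap\operatorname{im}f$ onto $\pi(f)(W)$. Therefore
$$[LX]=[\operatorname{coker}\pi(f)]+[Q_1/(W+\ker\pi(f))]-[Q_0/LQ_0].$$
Since $\ker\pi(f)=\ker\pi(f^+)$, only the first term changes when $f$ is replaced by $f^+$. It increases by $r\delta_Z$. ∎

For a module $X$ and a cycle $Z\in\mathcal Z$, let $s_1<\dots<s_t$ be the distinct lengths of the strands of $X$ on $Z$, and put $s_0=0$. Call $\gamma=(Z,j)$ a *gap* of $X$ if $s_j-s_{j-1}\ge c$. Let $G(X)$ be the set of gaps of $X$. For $\gamma=(Z,j)$, put $\delta_\gamma=\delta_Z$, and let $r_\gamma$ be the number of strands on $Z$ of length at least $s_j$. Call $X$ *reduced* if $s_j-s_{j-1}<c+\ell_Z$ for all $Z$ and $j$.

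Proposition 4.2, applied with $a=s_{j-1}$, *stretches* the gap $(Z,j)$. It increases $s_j-s_{j-1}$ by $\ell_Z$ and leaves all other such differences unchanged. Stretchings at different gaps commute, as one sees on a diagonal presentation. For $k\in\mathbb N^{G(X)}$, let $X(k)$ be the result of stretching each gap $\gamma$ exactly $k_\gamma$ times.

**Corollary 4.3.** *Every indecomposable module is isomorphic to $X(k)$ for a reduced indecomposable $X$, unique up to isomorphism, and a unique $k\in\mathbb N^{G(X)}$. All these modules $X(k)$ are indecomposable, and*
$$[X(k)]=[X]+\sum_{\gamma\in G(X)}k_\gamma r_\gamma\delta_\gamma .$$

*Proof.* The strand lengths of a module determine $k$, namely $k_{(Z,j)}=\lfloor(s_j-s_{j-1}-c)/\ell_Z\rfloor$ at each gap. Now apply Proposition 4.2 repeatedly. ∎

## 5. Discrete categories: structure versus growth

**Theorem 5.1.** *For an arbitrary $K$-algebra $A$ and finite dimensional simple modules $S_1,\dots,S_n$, the following conditions are equivalent.*

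1. *$\mathcal C$ is discrete.*
2. *For large $d$, the function $a(d)$ agrees with a quasi-polynomial of degree less than $2n$.*
3. *There is a number $b$ such that each indecomposable in $\mathcal C$ has a submodule of colength at most $b$ which is a direct sum of at most $b$ uniserial modules.*
4. *The indecomposables in $\mathcal C$ have filtrations with a bounded number of uniserial factors.*
5. *The tops of the indecomposables in $\mathcal C$ have bounded length.*

*If these conditions hold, there are only finitely many reduced indecomposables, each has at most $2n$ gaps, and*
$$\sum_{Y\text{ indecomposable}}\mathbf x^{[Y]}\;=\;\sum_{X\text{ reduced indecomposable}}\ \frac{\mathbf x^{[X]}}{\prod_{\gamma\in G(X)}\bigl(1-\mathbf x^{\,r_\gamma\delta_\gamma}\bigr)}\,. \tag{2}$$
*If they fail, $a(d)$ is infinite for infinitely many $d$.*

The finiteness statements come from playing the linear bound (P2) against the strand lengths.

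**Lemma 5.2.** *If $\mathcal C$ is discrete, there are only finitely many reduced indecomposables, and each indecomposable has at most $2n$ gaps.*

*Proof.* Let $X$ be indecomposable, with all strands of length at most $m$. Then $J^mX\subseteq IX$. Since $LI=0$, we get $J^{m+c}X=0$. By Theorem 3.1(a), $\dim J^c/J^{m+c}\le nm$. So (P2), applied to $\Lambda/J^{m+c}$, gives
$$|X|\le 2nm+C,\qquad\text{where } C=2\dim\Lambda/L+1000. \tag{3}$$

Suppose $X$ is reduced. Let $m$ be the length of its longest strand, with $m=0$ if there is none. On the cycle carrying this strand, consecutive strand lengths differ by less than $c+n$. Hence there are at least $\lfloor m/(2c+2n)\rfloor$ strands of length at least $m/2$. By (3),
$$\Bigl\lfloor\frac{m}{2c+2n}\Bigr\rfloor\cdot\frac m2\le 2nm+C .$$
This bounds $m$, and then (3) bounds $|X|$. The first claim follows from discreteness.

Now let $X$ be any indecomposable. On each cycle $Z$ on which $X$ has a gap, choose the gap $(Z,j)$ with $j$ least. Let $r$ be the sum of the numbers $r_\gamma$ over the chosen gaps. Then $|G(X)|\le r$.

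Let $M$ be a common multiple of the $\ell_Z$, and stretch the chosen gap on $Z$ exactly $M/\ell_Z$ times. The resulting indecomposable has length $|X|+rM$, and its strands have length at most $|X|+M$. Letting $M$ grow in (3), we obtain $r\le2n$. ∎

*Proof of Theorem 5.1.* Assume that $\mathcal C$ is discrete. Formula (2) follows from Corollary 4.3, and its right-hand side is a finite sum by Lemma 5.2. Set all variables equal to $z$. We see that $\sum a(d)z^d$ is a rational function whose poles are roots of unity and have order at most $2n$. This is condition 2.

By Proposition 4.2, $Y/LY$ does not change under stretching. So its length is bounded by some $b$ as $Y$ runs through the indecomposables. The submodule $LY$ is annihilated by $I$. It is therefore an $H$-module, and thus a direct sum of uniserial modules. Their number is $\dim J^cY/J^{c+1}Y$. This is at most $\dim Y/JY\le b$, because each $J^ce_i/J^{c+1}e_i$ has dimension at most one. Hence condition 3 holds. Clearly 3 implies 4, and 4 implies 5.

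Finally, suppose that $\mathcal C$ is not discrete. Then it contains the module category of a representation-infinite finite dimensional algebra $B$, as a full subcategory closed under subquotients. Indeed, if some $\operatorname{Ext}^1_A(S_i,S_j)$ contains two independent classes, let $B$ be the quotient of $A$ by the common annihilator of their middle terms. Otherwise take $B=\Lambda/J^N$ for a suitable $N$.

By (P1), $a(d)$ is infinite for infinitely many $d$, so condition 2 fails. The indecomposable $B$-modules have unbounded lengths, hence unbounded tops. So condition 5 fails as well. ∎

**Remark.** In the discrete case, the series (2) is a polynomial exactly when $\mathcal Z$ is empty, that is, when $\mathcal C$ has finite uniserial type. Any bound in (P2) which is linear in $\dim B$ would suffice for rationality. The factor $2$ enters only the estimate of the degree.

**Example 5.3.** Let $n\ge2$. Let $\Gamma$ have vertices $1,\dots,n$, arrows $\alpha_i:i\to i+1$, and a loop $t_i$ at each vertex. Impose the relations
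$$t_1^2=0,\qquad t_{i+1}\alpha_i=0\quad(1\le i<n),\qquad \alpha_it_i=0\quad(2\le i<n).$$
Each $\Lambda/J^N$ is a string algebra. A string which has traversed some $\alpha_i$ in its own direction can never return to vertex $i$, and it follows that there are no bands. By [8], $\mathcal C$ is discrete.

A string may run from vertex $n$ down to vertex $1$, turn around by means of $t_1$, and return to $n$. On each of its $2n-2$ passages through a vertex $i\ge2$, it may follow the loop $t_i$ any number of times, in a direction dictated by the relations. Hence the quasi-polynomial $a(d)$ has degree at least $2n-3$.

## 6. Algebras over finite fields

Over a finite field $F$, the finiteness of the number of modules of each dimension says little. The alternative of Theorem 5.1 turns into a gap in the possible rates of growth.

**Theorem 6.1.** *Let $A$ be an algebra over $F=\mathbb F_q$, and let $\mathcal S$ be a finite set of finite simple $A$-modules. Let $a_F(d)$ be the number of isomorphism classes of indecomposable $A$-modules of dimension $d$ with composition factors in $\mathcal S$. Then either $a_F(d)$ agrees with a quasi-polynomial for large $d$, or there is a $\rho>1$ such that*
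$$a_F(1)+\dots+a_F(d)\ge\rho^{\,d}\qquad\text{for all large }d .$$

*Proof.* If the extension group between two members of $\mathcal S$ is infinite, some $a_F(d)$ is infinite and the second alternative holds.

Otherwise, by [9], our category is that of the finite modules over a quotient $\Lambda_0$ of the completed tensor algebra of a finite bimodule over a finite product of finite fields. Let $K$ be an algebraic closure of $F$. Extending scalars and completing, we obtain an algebra $\Lambda=K\langle\!\langle\Gamma\rangle\!\rangle/\mathfrak a$ with $\Gamma$ finite, on which the Frobenius automorphism $\sigma$ acts semilinearly.

The indecomposable $\Lambda_0$-modules $Y$ correspond to the $\sigma$-orbits of indecomposable $\Lambda$-modules, with $K\otimes Y$ the direct sum of the members of the orbit. The dimension of the $A$-module belonging to $Y$ is a linear function of $[K\otimes Y]$ with positive integer coefficients.

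Suppose first that some $\Lambda/J^N$ is representation-infinite. The bimodule in (P5) is defined over a finite field $\mathbb F_{q^e}$. The parameters $\lambda\in\mathbb F_{q^{ek}}$ give $q^{ek}$ non-isomorphic indecomposables of one fixed length, all invariant under $\sigma^{ek}$. They lie in at least $q^{ek}/(ek)$ orbits, each of size at most $ek$. The corresponding $A$-modules have dimension at most a constant times $k$. This gives the second alternative.

In the remaining case, the category of finite dimensional $\Lambda$-modules is discrete, so $\Gamma$ has no double arrows. Then $\sigma$ permutes the vertices and the lines spanned by the arrows. If $\sigma^m$ is the first power to fix the line $K\alpha$, we can rescale $\alpha$ so that $\sigma^m\alpha=\alpha$, by extracting a $(q^m-1)$-th root. We may thus assume that $\sigma$ permutes the arrows.

It then permutes $\mathcal Z$, which consists of the cycles along which no path vanishes. Twisting by $\sigma$ carries diagonal presentations to diagonal presentations, and it carries the stretching of a gap to the stretching of its image. So the bijection $(X,k)\mapsto X(k)$ of Corollary 4.3 is $\sigma$-equivariant, where $\sigma$ acts on the pairs $(X,k)$ by permuting the finitely many reduced indecomposables and their gaps. In particular, the action factors through a finite cyclic group.

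The pairs fixed by a subgroup are those for which $X$ is fixed and $k$ is constant on the orbits of the subgroup in $G(X)$. Their generating series by dimension again has the form (2). Let $h_m(z)$ be the generating series of the indecomposables whose orbit has exactly $m$ elements. By Möbius inversion, $h_m(z)$ is rational, with all poles at roots of unity. The same is true of the finite sum
$$\sum_d a_F(d)z^d=\sum_m\frac1m\,h_m(z^m).$$
Hence $a_F(d)$ is eventually a quasi-polynomial. ∎
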